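# Parallel versus adaptive quantum metrology: optimal convergence rate and the role of dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive a lower bound on the quantum Fisher information of parallel strategies that holds for every number $n$ of channel uses and in every dimension, finite or infinite. For finite-dimensional channels it implies that adaptive and indefinite-causal-order strategies outperform parallel ones by at most a factor $1+O(n^{-1/3})$. The exponent is optimal, and so is the explicit constant we give for models with standard scaling. In infinite dimension the asymptotic equivalence of these strategies survives if the Fisher information grows as $n$ or $n^2$. It can fail for every power in between, where a single sequentially used qubit may beat all parallel strategies by a factor reaching $e^{1/e}$.

---

*Introduction.* A parameter encoded in a quantum channel can be probed with increasing degrees of freedom. In a *parallel* strategy (E), all $n$ uses of the channel act on one entangled state of probes and ancillas [1]. In an *adaptive* strategy (AD), they act one after another, with arbitrary controls in between [2]. *Causal superposition* strategies (CS) superpose different orders of the uses, and strategies with general *indefinite causal order* (ICO) allow any process matrix [3]. For small $n$, each of these steps can improve the precision [4].

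Demkowicz-Dobrzański and Maccone conjectured that the advantage of (AD) over (E) disappears for large $n$ [2]. Zhou and Jiang proved this for models with standard scaling (SS) [5]. Kurdziałek, Górecki, Albarelli and Demkowicz-Dobrzański added models with Heisenberg scaling (HS), as well as (CS) strategies [6]. Wei, Li and Pang recently extended the result to (ICO) [7].

These theorems concern a fixed finite-dimensional channel in the limit $n\to\infty$. They do not give a general rate at which parallel strategies catch up, and they do not say whether this happens at all in infinite dimension. What is missing is a quantitative *lower* bound on the performance of (E).

In this paper we derive such a bound and answer both questions. In finite dimension the relative advantage of any strategy over (E) is $O(n^{-1/3})$, and a five-level model shows that this is optimal. In infinite dimension the quantum Fisher information (QFI) can grow as $n^s$ with any $s\in[1,2]$, and such growth guarantees asymptotic equivalence *if and only if* $s=1$ or $s=2$.

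The only resource counted is the number of uses of one channel. The energy-constrained separations of Refs. [8,9] belong to a different setting.

*Introductory example.* Consider a qubit that can be placed at positions $r=1,2,\dots$, where both the signal and the noise weaken as $r$ grows. The position is part of the input, and the Kraus operators are

$$
\begin{gathered}
K_{r,k}=|r\rangle\langle r|\otimes L_{r,k}\,e^{-i\varphi r^{-c}\sigma_x},\\
L_{r,0}=|0\rangle\langle0|+\sqrt{\tfrac{r}{r+1}}\,|1\rangle\langle1|,\qquad L_{r,1}=\tfrac{1}{\sqrt{r+1}}\,|0\rangle\langle 1| ,
\end{gathered}\tag{1}
$$

with $0<c<1/2$. We estimate $\varphi$ around $0$. At each position this is amplitude damping perpendicular to the signal, a type of noise studied in Ref. [6]. The generator is bounded.

Take $c=1/4$. Prepare the qubit in $|0\rangle$ and send it through the channel $n$ times, at position $r=2i$ in step $i$. The qubit first collects a strong signal, and moves to quieter positions as it has more to lose. The resulting QFI is at least $(2\sqrt2-o(1))\,n^{3/2}$. No parallel strategy exceeds $2n^{3/2}$, whatever entanglement and ancillas it uses (see Appendix A). The adaptive advantage therefore persists as $n\to\infty$.

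One may now ask how large such an advantage can be, and what rules it out.

*State-of-the-art bounds.* All Hilbert spaces are separable. We write $\Lambda_\varphi(\cdot)=\mathrm{Tr}_{\mathcal E}(V\cdot V^\dagger)$, where $V=\sum_kK_k\otimes|k\rangle_{\mathcal E}$ is an isometry. We assume that $V$ is differentiable in operator norm at the true value of $\varphi$, and that $\dot\Lambda\neq0$. The QFI of a state $\varrho$ is

$$
F=\sup_X\left[2\,\mathrm{Tr}(\dot\varrho X)-\mathrm{Tr}(\varrho X^2)\right],
$$

with $X$ bounded and Hermitian. Its suprema over the four classes of strategies obey $F^{(n)}_{\rm E}\le F^{(n)}_{\rm AD}\le F^{(n)}_{\rm CS}\le F^{(n)}_{\rm ICO}$.

We call a *representation* any bounded operator $\dot V$ with $\dot\Lambda(\cdot)=\mathrm{Tr}_{\mathcal E}(\dot V\cdot V^\dagger+V\cdot\dot V^\dagger)$. If $\dot V$ is a representation, so is $\dot V+ihV$ for every bounded Hermitian $h$ on $\mathcal E$. In finite dimension, with linearly independent Kraus operators, there are no others (Appendix B). For each representation let

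$$
\alpha=\dot V^\dagger\dot V,\qquad \beta=\dot V^\dagger V=-\beta^\dagger,\qquad \gamma=\alpha-\beta\beta^\dagger=\dot V^\dagger(1-VV^\dagger)\dot V .
$$

The parallel bound of Ref. [10] is $F^{(n)}_{\rm E}\le4\left[n\|\alpha\|+n(n-1)\|\beta\|^2\right]$. Ref. [6] shows that it also holds for (AD) and (CS) once $4(\|\alpha\|-\|\beta\|^2)\,n\log n$ is added. To state the bound of Ref. [7], define

$$
\kappa(t)=\inf_{\dot V}\left(\sqrt{\|\gamma\|}+t\,\|\beta\|\right),\qquad t>0, \tag{2}
$$

where the infimum runs over all representations. In finite dimension this is a semidefinite program involving a single channel use. Theorem 3 of Ref. [7] reads

$$
F^{(n)}_{\rm ICO}\le 4n\,\kappa(\sqrt n)^2 . \tag{3}
$$

It is stated there for finite dimension. Appendix D gives a proof for arbitrary dimension.

Attainability is due to Ref. [5], again in finite dimension. If $B=\inf\|\beta\|$ is positive (HS), then $F_{\rm E}^{(n)}\ge4B^2n^2$. Otherwise (SS), $F^{(n)}_{\rm E}/n\to4A$ with $A=\min_{\beta=0}\|\alpha\|$. The SS result uses approximate error correction and spin squeezing, and is stated without a remainder.

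*Attainability bound.* We now show that $\kappa$ also bounds the parallel QFI from below. Fix a number of uses $N$ and real numbers $t>0$ and $0<m<N$.

We first take the input dimension $d$ to be finite; Appendix C removes this assumption. Let $\Lambda^c$ be the complementary channel, with output $\mathcal E$. Projecting $\dot V$ onto the support of $\Lambda^c(1)$ gives another representation, so we may restrict $\mathcal E$ to this support.

For the representation $\dot V+ihV$ put

$$
H_h=V^\dagger(i\dot V-hV),\qquad G_h=(1-VV^\dagger)(i\dot V-hV),\qquad\gamma_h=G_h^\dagger G_h .
$$

The operator $H_h$ is Hermitian, and its norm is the $\|\beta\|$ of this representation. Adding a constant to $h$ shifts $H_h$ and leaves $\gamma_h$ unchanged. In Eq. (2) we may therefore replace $\|H_h\|$ by half the spectral width of $H_h$, which gives

$$
\kappa(t)\le\inf_h\max_{\rho,\sigma_+,\sigma_-}\left[\sqrt{\mathrm{Tr}(\rho\gamma_h)}+t\,\mathrm{Tr}(\sigma H_h)\right],\qquad \sigma=\frac{\sigma_+-\sigma_-}{2},
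$$

where $\rho,\sigma_\pm$ are input states. The bracket is continuous, convex in $h$, and concave on the compact set of triples of states. By Sion's minimax theorem [11], there is a single triple such that

$$
\sqrt{\mathrm{Tr}(\rho\gamma_h)}+t\,\mathrm{Tr}(\sigma H_h)\ge\kappa(t)\qquad\text{for all }h. \tag{4}
$$

We may assume that $\rho$ is invertible. Indeed, the replacements $\rho\to(1-\epsilon)^2\rho+[1-(1-\epsilon)^2]\,1/d$ and $\sigma_\pm\to(1-\epsilon)\sigma_\pm+\epsilon\,1/d$ preserve Eq. (4) with right-hand side $(1-\epsilon)\kappa(t)$, and we can send $\epsilon\to0$ at the end.

In Ref. [5], dual solutions of a similar kind define an error-correcting code. Here we use them to define a segment of states,

$$
\rho_z=\frac{N-m}{N}\,\rho+\frac mN\left(\frac{1+z}{2}\,\sigma_++\frac{1-z}{2}\,\sigma_-\right),\qquad z\in[-1,1]. \tag{5}
$$

The probes are prepared in a *purification of the mixture* $\int\rho_z^{\otimes N}d\mu(z)$, for a probability measure $\mu$ chosen below. Explicitly, let $v_z$ purify $\rho_z$, and take the vector $z\mapsto v_z^{\otimes N}$, with $z$ stored in an ancilla $L^2(\mu)$.

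Write $\Psi_z=Vv_z$ and $\omega_z=\Lambda^c(\rho_z)$. The final state of the $N$ environments, $\int\omega_z^{\otimes N}d\mu$, has no kernel. The purification formula [10,12] (Lemma 1 in Appendix B) then gives the QFI of this strategy as

$$
F=4\inf_{\mathbf h}\int R(z)\,d\mu(z),\qquad
R(z)=\Big\|\sum_{j=1}^N\Psi_z^{\otimes(j-1)}\otimes i\dot Vv_z\otimes\Psi_z^{\otimes(N-j)}-\mathbf h\,\Psi_z^{\otimes N}\Big\|^2 . \tag{6}
$$

Here $\mathbf h$ is an arbitrary bounded Hermitian operator on all $N$ environments, whereas Eq. (4) concerns only one. The key step is to extract single-use operators from $\mathbf h$. Let $h_{j,z}$ be the partial expectation of $\mathbf h$ in the state $\omega_z$ on every environment except the $j$-th, and let $h_z=\frac1N\sum_jh_{j,z}$.

We project the vector in Eq. (6) onto $N+1$ mutually orthogonal subspaces, in analogy with the Hájek projection in statistics [13]. Its component along $\Psi_z^{\otimes N}$ is the real polynomial

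$$
u(z)=N\,\mathrm{Tr}(\rho_zH_0)-\mathrm{Tr}(\mathbf h\,\omega_z^{\otimes N}).
$$

Since $N\partial_z\rho_z=m\sigma$, the product rule gives

$$
u'(z)=m\,\mathrm{Tr}(\sigma H_0)-m\,\mathrm{Tr}\big(h_z\Lambda^c(\sigma)\big)=m\,\mathrm{Tr}(\sigma H_{h_z}). \tag{7}
$$

Next, apply $1-VV^\dagger$ at site $j$ and project every other site onto $\Psi_z$. Because $(1-VV^\dagger)\Psi_z=0$, the result is $G_{h_{j,z}}v_z$. Pythagoras' theorem, convexity in $h$, and $N\rho_z\ge(N-m)\rho$ yield

$$
y(z)^2:=R(z)-u(z)^2\ge\sum_j\mathrm{Tr}(\rho_z\gamma_{h_{j,z}})\ge(N-m)\,\mathrm{Tr}(\rho\gamma_{h_z}), \tag{8}
$$

where we take $y\ge0$. Inserting $h=h_z$ into Eq. (4), we find that for every $\mathbf h$ and every $z$

$$
\kappa(t)\le\frac{y(z)}{\sqrt{N-m}}+\frac tm\,u'(z). \tag{9}
$$

It remains to integrate Eq. (9). We do this with two choices of $\mu$, neither of which depends on $\mathbf h$.

First let $d\mu=p\,dz$ with $p(z)=\cos^2(\pi z/2)$, for which $\int p'^2/p\,dz=\pi^2$. This density is familiar from the bounded normal mean problem [14] and from the $\pi$-corrected Heisenberg limit [15]. Integrating by parts and applying the Cauchy–Schwarz inequality, as in the proof of the van Trees inequality [16], we get

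$$
\kappa(t)\le\int\left[\frac{y}{\sqrt{N-m}}-\frac tm\frac{p'}{p}\,u\right]d\mu\le\left[\frac1{N-m}+\frac{\pi^2t^2}{m^2}\right]^{1/2}\left[\int R\,d\mu\right]^{1/2}.
$$

Second, average Eq. (9) uniformly over $z$ and use $y,|u|\le\sqrt R$:

$$
\kappa(t)\le\frac{1}{\sqrt{N-m}}\int_{-1}^1\sqrt{R}\;\frac{dz}2+\frac tm\,\frac{\sqrt{R(1)}+\sqrt{R(-1)}}2 .
$$

The right-hand side equals $\big(\frac1{\sqrt{N-m}}+\frac tm\big)\int\sqrt R\,d\mu$, where $\mu$ is now a mixture of the uniform measure and two atoms at $\pm1$. Moreover, $\int\sqrt R\,d\mu\le(\int R\,d\mu)^{1/2}$.

Combining the two estimates with Eq. (6) gives the central result. *For every channel, every $N\ge1$, $t>0$ and $0<m<N$,*

$$
\boxed{\;F^{(N)}_{\rm E}\ \ge\ \frac{4\,\kappa(t)^2}{\min\left\{\dfrac1{N-m}+\dfrac{\pi^2t^2}{m^2},\ \left(\dfrac1{\sqrt{N-m}}+\dfrac tm\right)^2\right\}}\;} \tag{10}
$$

*Closed formula bounds.* Setting $t=\sqrt n$ and using Eq. (3) eliminates $\kappa$:

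$$
F^{(n)}_{\rm ICO}\le\min\left\{\frac n{N-m}+\frac{\pi^2n^2}{m^2},\ \left(\sqrt{\frac n{N-m}}+\frac nm\right)^2\right\}F^{(N)}_{\rm E}. \tag{11}
$$

The prefactor depends neither on the channel nor on its dimension. For example, $N=n$ and $m=0.64\,n$ give

$$
F^{(n)}_{\rm ICO}\le10.5\,F^{(n)}_{\rm E}\qquad\text{for all }n. \tag{12}
$$

Consider now a finite-dimensional SS model. Its representations form a finite-dimensional real affine space, on which $\beta$ is an affine function that vanishes somewhere. Hence there is a constant $C$ such that every representation lies within norm distance $C\|\beta\|$ of one with $\beta=0$. Since $\sqrt{\|\gamma\|}$ is 1-Lipschitz in $\dot V$, it follows that $\sqrt{\|\gamma\|}+C\|\beta\|\ge\sqrt A$. Also $\kappa\le\sqrt A$, so the threshold

$$
\tau=\inf\{t>0:\ \kappa(t)=\sqrt A\}
$$

is finite.

For $t>\tau$, the first entry of Eq. (10) and $(1+x)^{-1}\ge1-x$ give

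$$
F_{\rm E}^{(n)}\ge4A\left(n-m-\frac{\pi^2t^2n^2}{m^2}\right).
$$

This holds trivially also for $m\ge n$. Choosing $m=(2\pi^2t^2n^2)^{1/3}$, letting $t\downarrow\tau$, and using Eq. (3), we obtain *for all $n$*

$$
4An-12A\left(\frac{\pi\tau n}{2}\right)^{2/3}\le F^{(n)}_{\rm E}\le F^{(n)}_{\rm AD}\le F^{(n)}_{\rm ICO}\le4An . \tag{13}
$$

In any dimension we have $\kappa(t)\ge tB$. Letting $t\to\infty$ and then $m\to N$ in Eq. (10) therefore gives $F^{(n)}_{\rm E}\ge4B^2n^2$. For a finite-dimensional HS model, Eq. (3) gives $F^{(n)}_{\rm ICO}\le4B^2n^2+O(n^{3/2})$. Together with Eq. (13), this shows that *every finite-dimensional model satisfies*

$$
F^{(n)}_{\rm ICO}\big/F^{(n)}_{\rm E}=1+O(n^{-1/3}). \tag{14}
$$

*Asymptotic equivalence in arbitrary dimension.* Equation (11) compares strategies with different numbers of uses. It can therefore turn information on the growth of $F_{\rm E}^{(n)}$ into an equivalence theorem. Let $j\ge1$ be an integer and $m=\lambda N$ with $0<\lambda<1$.

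Suppose that $F^{(2n)}_{\rm E}/F^{(n)}_{\rm E}\to2$. Taking $N=2^jn$ in Eq. (11) gives

$$
\limsup_{n\to\infty}\frac{F^{(n)}_{\rm ICO}}{F^{(n)}_{\rm E}}\le\left(\frac1{\sqrt{1-\lambda}}+\frac{2^{-j/2}}{\lambda}\right)^2 .
$$

The right-hand side tends to $1$ as $j\to\infty$ and then $\lambda\to0$.

Suppose instead that $F^{(2n)}_{\rm E}/F^{(n)}_{\rm E}\to4$. Take $N=\lfloor n/2^j\rfloor$. Then $F_{\rm E}^{(n)}\ge F_{\rm E}^{(2^jN)}=(4^j+o(1))F_{\rm E}^{(N)}$, and so

$$
\limsup_{n\to\infty}\frac{F^{(n)}_{\rm ICO}}{F^{(n)}_{\rm E}}\le\left(\frac{2^{-j/2}}{\sqrt{1-\lambda}}+\frac1{\lambda}\right)^2 .
$$

This tends to $1$ as $j\to\infty$ and then $\lambda\to1$. Thus, *in any dimension,*

$$
\lim_{n\to\infty}\frac{F^{(2n)}_{\rm E}}{F^{(n)}_{\rm E}}\in\{2,4\}\quad\Longrightarrow\quad\lim_{n\to\infty}\frac{F^{(n)}_{\rm ICO}}{F^{(n)}_{\rm E}}=1 . \tag{15}
$$

The hypothesis covers all models with linear or quadratic growth. If $F^{(n)}_{\rm E}=\Theta(n)$, then $F^{(n)}_{\rm E}/n$ converges by superadditivity and Fekete's lemma. If $F^{(n)}_{\rm E}=\Theta(n^2)$, then $\kappa(t)/t\to B$, Eq. (3) and $F^{(n)}_{\rm E}\ge4B^2n^2$ give $F^{(n)}_{\rm E}/n^2\to4B^2>0$. The hypothesis also allows growth such as $F_{\rm E}^{(n)}\sim n\log n$ or $F_{\rm E}^{(n)}\sim n^2/\log n$.

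*Examples.* Two models show that Eqs. (13)–(15) are sharp.

The first is the model of Eq. (1). For any $s\in(1,2)$ choose $c=1-s/2$. Appendix A shows that

$$
F_{\rm E}^{(n)}=\Theta(n^s),\qquad\liminf_{n\to\infty}\frac{F^{(n)}_{\rm AD}}{F^{(n)}_{\rm E}}\ge(s-1)^{-(s-1)}>1 . \tag{16}
$$

The lower bound is largest at $s=1+1/e$, where it equals $e^{1/e}\approx1.44$. Together with Eq. (15), this proves that *for $s\in[1,2]$, the scaling $F^{(n)}_{\rm E}=\Theta(n^s)$ guarantees asymptotic equivalence if and only if $s\in\{1,2\}$.*

The second model has five input levels, $j=0,\pm1,\pm2$. It returns the probe together with a classical record $(a,b)\in\{\pm1\}^2$:

$$
K_{a,b}=\sum_j\sqrt{\frac{1+p_ja+q_jb}{4}}\;e^{-i\varphi a\delta_{j0}}\,|j;a,b\rangle\langle j| . \tag{17}
$$

The biases are $(p_0,q_0)=(0,0)$, $(p_{\pm1},q_{\pm1})=(\pm\varepsilon,0)$ and $(p_{\pm2},q_{\pm2})=(\pm\frac12,\frac12)$, with $0<\varepsilon\le\frac12$. This model has $A=1$ and $\tau=2$, so Eq. (13) allows a gap of at most $12\pi^{2/3}n^{2/3}$. Appendix E shows that for every $\delta>0$ there is an $\varepsilon$ such that

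$$
F^{(n)}_{\rm AD}\ge4n-O(\log n),\qquad F^{(n)}_{\rm E}\le4n-\left(12\pi^{2/3}-16\delta\right)n^{2/3}+O(\sqrt n). \tag{18}
$$

Hence *neither the exponent nor the numerical constant in Eq. (13) can be improved*, even as a bound on $F_{\rm AD}^{(n)}-F^{(n)}_{\rm E}$. The rate in Eq. (14) is optimal as well. A relative correction of order $n^{-1/3}$ was found earlier for one particular parallel problem, interferometry with loss in one arm [17]. Equation (13) shows that no finite-dimensional SS model converges more slowly.

*Conclusions and open problems.* The equivalence theorems of Refs. [5–7] now have an optimal remainder, and the scaling exponents for which they extend to infinite dimension are known exactly. All the positive results follow from Eq. (10), whose probe states are purified mixtures of product states.

Several questions remain open. The constant in Eq. (12) is unlikely to be optimal: our results only place the largest possible advantage between $e^{1/e}$ and $10.5$. The remainder in Eq. (13) is optimal in the worst case, but we have not determined the second-order term of each individual channel. Finally, everything here concerns the local QFI with noiseless ancillas and uncorrelated noise.

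## Appendix A: Parallel and adaptive strategies for the position-dependent damping model

We consider Eq. (1) at $\varphi=0$ and put $x=1-2c=s-1\in(0,1)$.

**Parallel strategies.** Using the same representation at every site, Lemma 1 below gives

$$
F_{\rm E}^{(n)}\le4\Big\|\sum_j\gamma_h^{(j)}+\Big(\sum_jH_h^{(j)}\Big)^2\Big\|\le4n\,\big\|\gamma_h+nH_h^2\big\|,
$$

where superscripts label the sites. The second step uses $(\sum_jH^{(j)})^2\le n\sum_j(H^{(j)})^2$.

The environment has the basis $|r,k\rangle$. Choose the bounded operator

$$
h=\sum_r\lambda_r\,r^{-c}\sqrt{r+1}\;|r\rangle\langle r|\otimes\sigma_x,\qquad\lambda_r=\frac n{n+r}.
$$

Since $L_{r,0}^\dagger L_{r,1}+L_{r,1}^\dagger L_{r,0}=\sigma_x/\sqrt{r+1}$, the operators $H_h$ and $\gamma_h$ are block diagonal in $r$, with blocks

$$
H_h=(1-\lambda_r)\,r^{-c}\sigma_x,\qquad\gamma_h=V^\dagger h^2V-(V^\dagger hV)^2=\lambda_r^2\,r^{1-2c}.
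$$

Thus $\gamma_h+nH_h^2=nr^x/(n+r)$ in block $r$. Over real $r>0$ this is maximal at $r=nx/(1-x)$, so

$$
F^{(n)}_{\rm E}\le4\,x^x(1-x)^{1-x}\,n^{1+x}. \tag{A1}
$$

**A sequential strategy.** Start in $|0\rangle$ and use position $r_i=\lceil i/(2c)\rceil$ in step $i$. After that step, $\varrho=|0\rangle\langle0|$ and $\dot\varrho=-u_i\sigma_y$, where

$$
u_0=0,\qquad u_i=\sqrt{\frac{r_i}{r_i+1}}\,\left(u_{i-1}+r_i^{-c}\right).
$$

The final QFI is $4u_n^2$.

We have $r_i\le(i+1)/(2c)$ and $r_j/(r_j+1)\ge e^{-1/r_j}\ge e^{-2c/j}$. For $i\ge2$ we also have $\sum_{j=i}^n1/j\le\log\frac n{i-1}$. Therefore

$$
u_n=\sum_{i=1}^nr_i^{-c}\prod_{j=i}^n\sqrt{\frac{r_j}{r_j+1}}\ge\left(\frac{2c}n\right)^c\sum_{i=2}^n\left(\frac{i-1}{i+1}\right)^c=(2c)^c\,n^{1-c}\,(1-o(1)).
$$

With $2c=1-x$ this gives

$$
F^{(n)}_{\rm AD}\ge4(1-x)^{1-x}\,n^{1+x}\,(1-o(1)). \tag{A2}
$$

The ratio of Eq. (A2) to Eq. (A1) tends to $x^{-x}$. Equations (12), (A1) and (A2) together give $F_{\rm E}^{(n)}=\Theta(n^{1+x})$. This proves Eq. (16). The introductory example is the case $x=1/2$.

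## Appendix B: Purifications and representations

The following lemma is the purification formula of Refs. [10,12]. We include a proof because we need it in infinite dimension.

**Lemma 1.** Let $\Psi$ be a unit vector of a system and an environment $\mathcal E$. Let $\varrho=\mathrm{Tr}_{\mathcal E}|\Psi\rangle\langle\Psi|$ and $\dot\varrho=\mathrm{Tr}_{\mathcal E}(|\dot\Psi\rangle\langle\Psi|+|\Psi\rangle\langle\dot\Psi|)$. Then

$$
F\le4\inf_h\|i\dot\Psi-h\Psi\|^2,
$$

with $h$ bounded and Hermitian on $\mathcal E$. Equality holds if the reduced state of $\Psi$ on $\mathcal E$ has no kernel.

*Proof.* Use the real inner product $\mathrm{Re}\langle\cdot|\cdot\rangle$. By definition,

$$
F=\sup_X\left[4\,\mathrm{Re}\langle X\Psi|\dot\Psi\rangle-\|X\Psi\|^2\right]=4\|\Pi\dot\Psi\|^2,
$$

where $\Pi$ projects onto the closure of $\{X\Psi\}$. Every vector $ih\Psi$ is orthogonal to every $X\Psi$, which proves the inequality.

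For equality, it suffices to show that a vector $\Phi$ orthogonal to both families vanishes. Write $\Psi=\sum_ks_k|k\rangle|k\rangle$ with $s_k>0$. By assumption, the second factors form a complete basis of $\mathcal E$. Complete the first factors to a basis of the system, and write $\Phi=\sum_{j,k}\Phi_{jk}|j\rangle|k\rangle$.

Orthogonality to all $X\Psi$ gives $\Phi_{jk}=0$ if $j$ is not a Schmidt index, and $s_k\Phi_{jk}+s_j\overline{\Phi_{kj}}=0$ if it is. Orthogonality to all $ih\Psi$ gives $s_j\Phi_{jk}=s_k\overline{\Phi_{kj}}$. Hence $(s_j^2+s_k^2)\Phi_{jk}=0$. ∎

Next, consider a finite-dimensional channel with linearly independent Kraus operators. Arrange the vectorized Kraus operators as the columns of a matrix $K$, and arrange the difference of two representations in the same way as a matrix $\Delta$. Then $\Delta K^\dagger+K\Delta^\dagger=0$. Since $K$ has a left inverse, this forces $\Delta=KY$ for some $Y$, and then $Y+Y^\dagger=0$. Any two representations therefore differ by $ihV$ with $h$ Hermitian.

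## Appendix C: The attainability bound for infinite-dimensional inputs

Let $P_j$ be finite-rank projections increasing to the identity on the input space. Let $\kappa_j$ be the function (2) for the channel restricted to the range of $P_j$. Restricting the inputs cannot increase $F_{\rm E}^{(N)}$, so Eq. (10) holds with $\kappa_j$ in place of $\kappa$. In particular, $\kappa_j(t)$ is bounded in $j$. It remains to show that $\kappa(t)\le\sup_j\kappa_j(t)$.

Choose representations $\dot V_j$ of the restricted channels that come within $1/j$ of the infimum, and extend them by zero to the whole input space. Put

$$
W_j=(1-VP_jV^\dagger)\dot V_j,\qquad Y_j=P_jV^\dagger\dot V_j .
$$

Then $\|W_j\|+t\|Y_j\|\le\kappa_j(t)+1/j$. The operators $\dot V_j=W_j+VY_j$ are thus uniformly bounded, and a subsequence converges in the weak operator topology to some $\dot V$.

Being a representation means that

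$$
\langle\psi|\dot V^\dagger XV+V^\dagger X\dot V|\psi'\rangle=\mathrm{Tr}\big[X\dot\Lambda(|\psi'\rangle\langle\psi|)\big]
$$

for all bounded output operators $X$ and all $\psi,\psi'$. For vectors in the range of a fixed $P_k$, this identity holds for every $\dot V_j$ with $j\ge k$, and so passes to the limit. Such vectors are dense, so $\dot V$ is a representation of the full channel.

Along the subsequence, $(1-VV^\dagger)W_j\to(1-VV^\dagger)\dot V$ and $Y_j\to V^\dagger\dot V$ weakly. The operator norm is weakly lower semicontinuous. Hence $\dot V$ satisfies $\sqrt{\|\gamma\|}+t\|\beta\|\le\sup_j\kappa_j(t)$, as required.

## Appendix D: The bound for indefinite causal order in arbitrary dimension

A purified strategy defines an $n$-linear map $\mathcal S(M_1,\dots,M_n)$. Each $M_j$ is a bounded operator from the channel input to the channel output and an environment $\mathcal E_j$. The value of $\mathcal S$ is a vector of the final system and the $n$ environments. We use only two properties:

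1. $\|\mathcal S(M_1,\dots,M_n)\|\le\prod_j\|M_j\|$, with equality if all $M_j$ are isometries.
2. The reduced operator on the final system depends on $M_j$ only through the map $\mathrm{Tr}_{\mathcal E_j}(M_j\cdot M_j^\dagger)$.

In any dimension, these properties hold for adaptive strategies, $\mathcal S=U_nM_n\cdots U_1M_1|\psi\rangle$ with isometric controls $U_j$, and for their causal superpositions. They also hold for every purified finite-dimensional process matrix. There, property 1 says that trace-non-increasing operations occur with probability at most one, and channels with probability one. In infinite dimension we take the two properties as the definition of (ICO). The upper bounds then apply to any narrower definition as well.

The output is purified by $\Psi=\mathcal S(V,\dots,V)$, with $\dot\Psi=\sum_j\mathcal S(V,\dots,\dot V,\dots,V)$, where $\dot V$ occupies slot $j$. Any representation may be used here. Indeed, if $\Delta$ is the difference of two representations, then $V+\Delta$ and $V-\Delta$ define the same completely positive map. By property 2 and linearity, $\Delta$ contributes nothing to $\dot\varrho$.

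Following Ref. [7], split $\dot V=-iVH+W$. Here $H$ is Hermitian, $\|H\|=\|\beta\|$, $V^\dagger W=0$ and $W^\dagger W=\gamma$. Then $\dot\Psi=f'(0)+g'(0)$ for the entire functions

$$
f(\zeta)=\mathcal S(Ve^{-i\zeta H},\dots,Ve^{-i\zeta H}),\qquad g(\zeta)=\mathcal S(V+\zeta W,\dots,V+\zeta W).
$$

Property 1 gives $\|f(\zeta)\|\le e^{n\|\beta\||\mathrm{Im}\,\zeta|}$. Bernstein's inequality [18] states that an entire function of exponential type at most $\theta$, bounded by $1$ on the real axis, has derivative bounded by $\theta$ there. Applying it to $\langle v|f(\zeta)\rangle$ for unit vectors $v$ gives $\|f'(0)\|\le n\|\beta\|$.

Property 1 also gives $\|g(0)\|=1$ and $\|g(\zeta)\|^2\le(1+|\zeta|^2\|\gamma\|)^n$. Averaging over the circle $|\zeta|=\epsilon$ and using Parseval's identity,

$$
1+\epsilon^2\|g'(0)\|^2\le(1+\epsilon^2\|\gamma\|)^n .
$$

Letting $\epsilon\to0$ yields $\|g'(0)\|^2\le n\|\gamma\|$.

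By Lemma 1, $F\le4\big(n\|\beta\|+\sqrt{n\|\gamma\|}\big)^2$. Taking the infimum over representations gives Eq. (3).

## Appendix E: Optimality of the remainder

We analyze the model of Eq. (17) at $\varphi=0$. Let $\mathbb E_j$ denote the expectation over the record for input level $j$. Then $\mathbb E_ja=p_j$, $\mathbb E_jb=q_j$ and $\mathbb E_j(ab)=0$.

### 1. The constants $A$ and $\tau$

The Kraus operators are nonzero and have orthogonal ranges. By Appendix B, every representation is therefore given by some $h$. Write the diagonal of $h$ as $h_0+h_1a+h_2b+h_3ab$.

The operator $H_h$ is diagonal, with entries $-(h_0+h_1p_j+h_2q_j)$. The levels $\pm2$ show that $\|\beta\|\ge|h_1|/2$. The level $0$ shows that $\|\gamma\|\ge\langle0|\gamma_h|0\rangle\ge(1-h_1)^2$. Hence $\kappa(2)\ge1$.

The choice $h=0$ has $\beta=0$ and $\|\alpha\|=1$, so $A=1$ and $\tau\le2$. The diagonal choice $h=a/2$ has $\sqrt{\|\gamma\|}=1/2$ and $\|\beta\|=1/4$, so $\kappa(t)<1$ for $t<2$. Thus $\tau=2$.

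### 2. An adaptive strategy

We read the record after each use, so that the conditional state of the probe stays pure. Suppose that it has QFI $4u^2$, and let $0<w<1$. Up to a global phase and to first order in $\varphi$, a $\varphi$-independent unitary brings the state to the form

$$
\sqrt{1-w}\,|0\rangle+\sqrt{\frac w2}\left(e^{i\varphi u/\sqrt w}|{+1}\rangle+e^{-i\varphi u/\sqrt w}|{-1}\rangle\right).
$$

This is possible because, in both states, the component of the derivative orthogonal to the state has norm $u$.

After the next use, with record $(a,b)$, the levels $0$ and $\pm1$ have populations $1-w$ and $w(1\pm\varepsilon a)/2$. Their phases are $e^{-i\varphi\xi}$ with $\xi=a$ and $\xi=\mp u/\sqrt w$, respectively. The new QFI is four times the variance of $\xi$. For every record this gives

$$
u_{\rm new}^2=u^2+1-w-\left(1-w-\varepsilon u\sqrt w\right)^2 .
$$

In the first step, where $u=0$, take $w=1/2$, which gives $u_1^2=1/4$. In each later step take the solution $w\in(0,1)$ of $1-w=\varepsilon u\sqrt w$. Then $u^2$ increases by $1-w$.

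This solution decreases with $u$, so the increments are bounded below by a positive constant and $u_i^2$ grows at least linearly. Since $w\le(\varepsilon u)^{-2}$, the value of $w$ in step $i$ is $O(1/i)$. Summing the increments gives $u_n^2\ge n-O(\log n)$, which is the first part of Eq. (18).

### 3. An upper bound for parallel strategies

For an input string $\mathbf j=(j_1,\dots,j_n)$, let $M$ be the number of nonzero entries, and define

$$
Z=\sum_{i:\,j_i=0}a_i,\qquad S=\sum_ia_i,\qquad T=\sum_ib_i .
$$

In Lemma 1, take $\mathbf h$ to be a real function of the records held by the environments. The operator $i\partial_\varphi(V^{\otimes n})-\mathbf hV^{\otimes n}$ maps different input strings to orthogonal vectors. Therefore

$$
F_{\rm E}^{(n)}\le4\max_{\mathbf j}\mathbb E_{\mathbf j}(Z-\mathbf h)^2 . \tag{E1}
$$

We choose a nonlinear $\mathbf h$, modelled on the second-order minimax estimator of a bounded normal mean [14]. Fix $\delta>0$ and put $k(y)=\pi/(y+2\delta)$. Let $\chi$ be a smooth function with values in $[0,1]$, equal to $1$ for $y\le4$ and to $0$ for $y\ge5$. On the region $Q=\{y\ge0,\ |x|\le y+\delta\}$ define

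$$
g(x,y)=\chi(y)\,k(y)\tan\frac{k(y)\,x}2 .
$$

This expression is smooth on the open set $\{|x|<y+2\delta\}$, and on $Q$ it vanishes outside a compact set. Multiplying by a cutoff, we extend $g$ to a smooth, compactly supported function on the plane that does not depend on $\varepsilon$ or $n$.

Put $\Gamma=2\partial_xg-g^2$ and $\Gamma_0=\sup|\Gamma|$. On $Q$,

$$
\Gamma=\chi k^2+(\chi-\chi^2)\,k^2\tan^2\frac{kx}2\ge\chi k^2 .
$$

The arithmetic–geometric mean inequality gives $2(y+2\delta)+k^2\ge3\pi^{2/3}$, which we use for $y\le4$. For $y\ge4$ we have $2y\ge8>3\pi^{2/3}$. Hence

$$
2y+\Gamma(x,y)\ge3\pi^{2/3}-4\delta\qquad\text{on }Q. \tag{E2}
$$

We now fix $\varepsilon=\min\{\frac12,\ \delta/(\Gamma_0+8)\}$ and set

$$
\nu=n^{2/3},\qquad\mathbf h=\sqrt\nu\;g(S/\nu,\,T/\nu).
$$

For a given string, let $(x,y)=(\mathbb E_{\mathbf j}S,\ \mathbb E_{\mathbf j}T)/\nu$. The values of $p_j$ and $q_j$ imply

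$$
0\le2y\le M/\nu,\qquad|x|\le y+\varepsilon M/\nu . \tag{E3}
$$

The records of different sites are independent. Therefore

$$
\mathbb EZ=0,\qquad\mathbb EZ^2=\mathrm{Cov}(Z,S)=n-M,\qquad\mathrm{Cov}(Z,T)=0,
$$

and the centred fourth moments of $S$ and $T$ are $O(n^2)$. Taylor's theorem at $(x,y)$ and the Cauchy–Schwarz inequality give, uniformly in $\mathbf j$,

$$
\mathbb E(Z\mathbf h)=\frac{n-M}{\sqrt\nu}\,\partial_xg(x,y)+O\big(n^{3/2}\nu^{-3/2}\big),\qquad\mathbb E\,\mathbf h^2=\nu\,g(x,y)^2+O(\sqrt n).
$$

Since $n/\sqrt\nu=\nu$ and $n^{3/2}\nu^{-3/2}=\sqrt n$, we obtain

$$
\mathbb E_{\mathbf j}(Z-\mathbf h)^2=n-M\left[1+O(\nu^{-1/2})\right]-\nu\,\Gamma(x,y)+O(\sqrt n). \tag{E4}
$$

There are two cases.

- If $M\ge(\Gamma_0+8)\nu$, then for large $n$ Eq. (E4) is at most $n-7\nu$, and $7>3\pi^{2/3}$.
- If $M<(\Gamma_0+8)\nu$, then $M\nu^{-1/2}=O(n^{1/3})$, and Eq. (E3) shows that $(x,y)\in Q$ and $M\ge2y\nu$. By Eq. (E2), Eq. (E4) is at most $n-(3\pi^{2/3}-4\delta)\nu+O(\sqrt n)$.

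Inserting these estimates into Eq. (E1) proves the second part of Eq. (18).
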